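\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\institute{}

\title{Recolouring Degenerate Graphs with $d+3$ Colours\\ when Few Vertices Have Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph on $n$ vertices. Cereceda conjectured that, for $k\geq d+2$, any two $k$-colourings of $G$ are joined by $O(n^2)$ single-vertex recolourings. We prove that for all $d$ and $\epsilon>0$ there is a $c>0$ such that $O(n^{1+\epsilon})$ recolourings suffice whenever
\begin{itemize}
\item $k\geq d+3$, and
\item $G$ has a set of at most $n^c$ vertices whose deletion leaves a graph of maximum degree at most $n^c$.
\end{itemize}
The conjecture therefore holds for these graphs for every $k$ except possibly $k=d+2$, where a subquadratic bound is false. The proof rests on a local theorem: a colouring that differs from the greedy colouring only on a set $X$ can be reached from it by recolouring only vertices at bounded distance from~$X$. We do not settle the conjecture for $k=d+2$, or for graphs with many vertices of large degree.
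\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all colourings are proper. The \emph{reconfiguration graph} $R_k(G)$ has a vertex for each $k$-colouring of $G$, and an edge between two colourings that differ on exactly one vertex. A walk in $R_k(G)$ is a \emph{recolouring sequence}.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. For such a graph, $R_k(G)$ is connected whenever $k\geq d+2$~\cite{CHJ08,DFFV06}, but the standard proof gives exponentially long sequences. Cereceda~\cite{Ce07} predicted that much shorter ones exist.

\begin{conjecture}\label{c-cereceda}
For fixed $d$ and $k\geq d+2$, if $G$ is a $d$-degenerate graph on $n$ vertices, then $R_k(G)$ has diameter $O(n^2)$.
\end{conjecture}

\subsection{Existing Results}

Cereceda~\cite{Ce07} proved Conjecture~\ref{c-cereceda} for $k\geq 2d+1$, and Bousquet and Perarnau~\cite{BP16} obtained a linear bound for $k\geq 2d+2$. Bousquet and Heinrich~\cite{BH22} proved the conjecture for $k\geq \frac32(d+1)$. They also showed that the diameter is $O(n^{d+1})$ for $k=d+2$ and $n^{d/2+O(1)}$ for $k=d+3$.

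Bonamy et al.~\cite{BJLPP14} showed that a quadratic number of steps can be necessary when $k=d+2$. For $k\geq d+3$, Bartier et al.~\cite{BBFHMP23} conjectured that a linear number suffices.

For graphs of maximum degree $\Delta$, Feghali, Johnson and Paulusma~\cite{FJP16} proved a reconfiguration version of Brooks' Theorem and deduced Conjecture~\ref{c-cereceda} for $d\geq\Delta-1$. Almost linear bounds are known when $k$ exceeds the maximum average degree by more than one~\cite{Fe21,ZL26}. However, a $d$-degenerate graph can have average degree close to~$2d$, so these results do not reach $k=d+3$ in general, even for bounded degree.

\subsection{Our Results}

Our main result is the following.

\begin{theorem}\label{t-main}
For every $d\geq 0$ and $\epsilon>0$ there is a $c>0$ with the following property. Let $G$ be a $d$-degenerate graph on $n$ vertices with a set $S$ of at most $n^c$ vertices such that $G-S$ has maximum degree at most $n^c$. Then, for every $k\geq d+3$, the diameter of $R_k(G)$ is $O_{d,\epsilon}(n^{1+\epsilon})$.
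\end{theorem}

Taking $\epsilon=1$ gives Conjecture~\ref{c-cereceda} for these graphs when $k\geq d+3$. The vertices of $S$ may have any degree and any position in the ordering.

Theorem~\ref{t-main} follows from a quantitative statement, and both are proved in Section~\ref{s-main}. The \emph{ball} $N^r[X]$ is the set of vertices at distance at most $r$ from~$X$.

\begin{theorem}\label{t-quant}
Let $G$ be a $d$-degenerate graph on $n\geq2$ vertices, let $k\geq d+3$, and let $S\subseteq V(G)$. Let $t\geq 1$ be an integer and $r=(112t)^{d+1}$. Suppose that every ball $N^r[v]$ of $G-S$ has at most $\Lambda$ vertices, where $\Lambda\geq 1$. Then any two $k$-colourings of $G$ are joined by a sequence that recolours each vertex at most
\[
C_d\bigl((t\,n^{1/t}+|S|)\,\Lambda\bigr)^{d+1}
\]
times, where $C_d$ depends only on $d$.
\end{theorem}

The main step is a local theorem about list colourings, for which we need some definitions. In a graph with ordered vertices, the \emph{parents} of a vertex are its earlier neighbours and its \emph{children} are its later neighbours. An \emph{instance} $(H,L)$ consists of an induced subgraph $H$ and lists $L$ such that each $|L(v)|$ exceeds the number of parents of $v$ in $H$ by at least three. Colourings of an instance must respect its lists.

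A \emph{ranking} is a sequence $c_1,\dots,c_k$ of distinct colours that includes every colour in the lists. A colour is \emph{available} at $v$ if it belongs to $L(v)$ and is not used on a parent of $v$. A colouring is \emph{greedy at $v$} if $v$ has the first available colour of the ranking. The \emph{greedy colouring} is the one that is greedy at every vertex.

\begin{theorem}\label{t-local}
Let $F$ be an ordered graph on at most $n$ vertices, $n\geq 2$. Let $k\geq 2$ and $t\geq1$ be integers, and put $b=\lceil n^{1/t}\rceil$ and $r_k=(112t)^{k-2}$. Suppose that every ball $N^{r_k}[v]$ of $F$ has at most $\Lambda$ vertices, where $\Lambda\geq1$, and put $q=12tb\Lambda$.

Let $(H,L)$ be an instance in $F$ with a ranking of $k$ colours and greedy colouring~$g$. If a colouring $\varphi$ equals $g$ outside a set $X$, then there is a sequence from $g$ to $\varphi$ that recolours only vertices of $N^{r_k}[X]$, each fewer than $q^{k-2}$ times.
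\end{theorem}

We prove Theorem~\ref{t-local} in Section~\ref{s-local}. As in~\cite{BH22,Fe21}, the induction on $k$ freezes a colour class that contains a parent of every other vertex that could use its colour.

The difficulty is to keep the recolouring local. Fixing the colours outside a ball takes colours away from the vertices on its boundary, and such losses would add up over the induction. We avoid this by working with two greedy colourings, for opposite rankings, and applying the inductive hypothesis only well inside a region where one of them is in place (Lemma~\ref{l-exchange}).

Two other ingredients have relatives elsewhere. The gradual transition between colourings in Lemma~\ref{l-conform} is in the spirit of local mending~\cite{BHMORS22} and of extension results for lattice colourings~\cite{ABCMS21}. Rebuilding at several scales, as in Lemma~\ref{l-place}, is a standard device in dynamic colouring~\cite{BCKLRRV19}.

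\subsection{A Classification Result}

Theorem~\ref{t-quant} locates the number of colours at which the diameter becomes almost linear for graphs of bounded degree.

\begin{theorem}\label{t-class}
Fix $d\geq 1$ and $\Delta\geq 2d$. Among $d$-degenerate graphs $G$ on $n$ vertices with maximum degree at most $\Delta$, the graph $R_k(G)$
\begin{itemize}
\item[(i)] can be disconnected if $k=d+1$;
\item[(ii)] is connected, but can have diameter $\Omega(n^2)$, if $k=d+2$;
\item[(iii)] has diameter at most $n\exp\bigl(O((\log n)^{1-1/(d+2)})\bigr)$ if $k\geq d+3$.
\end{itemize}
In (iii), the diameter is $n(\log n)^{O(1)}$ if the sizes of balls are bounded by a fixed polynomial in the radius.
\end{theorem}

\begin{proof}
(i) Take any such graph that contains $K_{d+1}$.

(ii) A quadratic lower bound is due to Bonamy et al.~\cite{BJLPP14}. For completeness we give an argument for bounded degree. Let $G$ have vertices $1,\dots,n$, with $i$ and $j$ adjacent if $1\leq|i-j|\leq d$. Let $\Gamma=R_{d+2}(K_{d+1})$, and label the vertices of $K_{d+1}$ by the residues modulo $d+1$. In a colouring of $G$, each window $\{i,\dots,i+d\}$ defines a vertex $w_i$ of $\Gamma$. Consecutive $w_i$ are equal or adjacent, so we can lift $w_1,\dots,w_{n-d}$ to the universal covering tree of $\Gamma$.

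Suppose that $j$ is recoloured. The windows containing $j$ all miss the new colour, so they define the same vertex of $\Gamma$ and move along the same edge $e$. The windows immediately before and after them differ from them at most in the label of $j$, so they are ends of $e$. Hence we can update the lift by moving at most $d+1$ of its terms along one edge.

The colouring $j\mapsto j \bmod (d+2)$ lifts to a path on $n-d$ vertices, while $j\mapsto j\bmod (d+1)$ lifts to a single vertex. Their distance is therefore at least $\lfloor (n-d)^2/4\rfloor/(d+1)$.

(iii) Apply Theorem~\ref{t-quant} with $S=\emptyset$, $t=\lceil(\log n)^{1/(d+2)}\rceil$ and $\Lambda=(\Delta+1)^r$. For the final statement take $t=\lceil\log_2 n\rceil$.
\qed
\end{proof}

\subsection{Further Work and Open Problems}

Our results fall short of Conjecture~\ref{c-cereceda} in two ways.

First, they say nothing new about $k=d+2$. Both spare colours are needed in Lemma~\ref{l-conform}, and Theorem~\ref{t-class}~(ii) shows that this is not an artefact of the proof.

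Second, they need a restriction on the degrees. In Lemma~\ref{l-exchange} we recolour an annulus without disturbing the region that it encloses. This requires undirected distances, and undirected balls can be large even though each vertex has few parents. We do not know whether Theorem~\ref{t-main} holds for all $d$-degenerate graphs.

We also leave open whether the bound in Theorem~\ref{t-class}~(iii) can be made linear.

\section{The Proof of Theorem~\ref{t-local}}\label{s-local}

Fix $F$, $n$, $t$, $b$, $\Lambda$ and $q$ as in the theorem, and note that $b\geq2$. All distances in this section are measured in $F$, whichever instance is being considered. Infinite distances are replaced by one sufficiently large integer.

At least three colours are always available at a vertex. So a vertex at which a colouring is greedy never has the last colour of the ranking. We also use the following two observations repeatedly.

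\smallskip\noindent
\textbf{Restriction.} Let $\sigma$ be a colouring of $(H,L)$ and let $U\subseteq V(H)$. From the list of each $v\in U$, delete the colours that $\sigma$ uses on the parents of $v$ outside $U$. This gives an instance on $U$, which we call the \emph{restriction to $U$ under $\sigma$}. If $\sigma$ is greedy at every vertex of $U$, then $\sigma|_U$ is its greedy colouring. A sequence for the restriction that starts at $\sigma|_U$ is valid in $H$, provided that no recoloured vertex has a child in $H$ outside $U$.

\smallskip\noindent
\textbf{Transfer.} A sequence that recolours only vertices of a set $Y$ can be applied to any colouring that agrees with its first colouring on $N^1[Y]$.

\smallskip
Our first lemma passes from arbitrary colours to a prescribed colouring within $2k$ layers. Let $g$ be a colouring, let $c_1,\dots,c_k$ be a ranking, and let $\ell$ be an integer function on $V(H)$ that changes by at most one along each edge. We call $\ell$ a \emph{level function}.

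A vertex $v$ is \emph{pinned} if $g(v)=c_i$ and $\ell(v)\geq 2i$. A partial colouring $\sigma$ \emph{conforms to $g$ at $v$} if either
\begin{itemize}
\item $\sigma(v)=g(v)$, or
\item $v$ is not pinned and $\sigma(v)\notin\{c_j: 2j-1\leq \ell(v)\}$.
\end{itemize}
This is no condition at all when $\ell(v)\leq0$, and it forces $\sigma(v)=g(v)$ when $\ell(v)\geq 2k$.

\begin{lemma}\label{l-conform}
Suppose that $\sigma$ colours the parents of $v$ and conforms to $g$ at each of them.
\begin{itemize}
\item[(i)] If $v$ is pinned, then $g(v)$ is available at $v$.
\item[(ii)] If $v$ is not pinned, $\ell(v)\geq1$ and $g$ is greedy at $v$, then $v$ has an available colour outside $\{c_1,c_k\}$ with which $\sigma$ conforms to $g$ at $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(v)=c_i$.

(i) Each parent $u$ has $\ell(u)\geq 2i-1$. So either $\sigma(u)=g(u)\neq c_i$, or $\sigma(u)$ lies outside a set that contains $c_i$.

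(ii) Let $p=\lceil\ell(v)/2\rceil\geq1$. As $v$ is not pinned, $p\leq i$. Suppose that $j<p$ and $c_j\in L(v)$. Since $g$ is greedy at $v$, some parent $u$ has $g(u)=c_j$. As $\ell(u)\geq 2p-2\geq 2j$, this parent is pinned, and so $\sigma(u)=c_j$.

Hence none of $c_1,\dots,c_{p-1}$ is available. At least three colours are available, so one of them is neither $c_p$ nor $c_k$. This colour has the required properties.
\qed
\end{proof}

To \emph{colour $v$ towards $g$} is to give it $g(v)$ if it is pinned, and the first colour provided by~(ii) otherwise.

We prove Theorem~\ref{t-local} by induction on $k$. If $k=2$, then $H$ has no vertices and there is nothing to prove. For the rest of this section, assume that $k\geq3$ and that the theorem holds for $k-1$, with the same $\Lambda$ and $q$. Put
\[
\rho=r_{k-1}\qquad\text{and}\qquad m=3\rho+6k+1.
\]
In the next three lemmas, $(H,L)$ is any instance with ranking $c_1,\dots,c_k$ and greedy colouring $g$. The first of them is the reduction of Bousquet and Heinrich~\cite{BH22} in local form.

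\begin{lemma}\label{l-first}
Let $\varphi$ be a colouring that equals $g$ outside $X$, and suppose that $\varphi(v)=c_1$ implies $g(v)=c_1$. Then there is a sequence from $g$ to $\varphi$ that recolours only vertices of $N^\rho[X]$, each at most $q^{k-3}$ times.
\end{lemma}

\begin{proof}
Let $J=g^{-1}(c_1)$. Every vertex outside $J$ whose list contains $c_1$ has a parent in $J$. So deleting $J$ from $H$, and $c_1$ from every list, gives an instance with ranking $c_2,\dots,c_k$. Its greedy colouring is $g|_{H-J}$, and $\varphi|_{H-J}$ is one of its colourings.

Apply the inductive hypothesis to these two colourings while $J$ keeps colour~$c_1$. Then give the vertices of the independent set $J\cap X$ their colours in $\varphi$.
\qed
\end{proof}

The next lemma is the core of the proof. The two colourings in it may differ from $g$ on the fixed set $P$, so $g$ need not be a possible intermediate colouring.

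\begin{lemma}\label{l-exchange}
Let $P$ be an initial segment of $V(H)$, possibly empty. Let $\sigma$ and $\sigma'$ be colourings that agree on $P$, equal $g$ outside a set $X$, and do not use $c_k$ outside~$P$. Then there is a sequence from $\sigma$ to $\sigma'$ that recolours only vertices of $N^m[X]\setminus P$, each at most $4q^{k-3}$ times.
\end{lemma}

\begin{proof}
Let $x(v)=\dist(v,X)$, and put
\[
s_1=\rho+2k+1,\qquad s_2=s_1+2k+\rho,
\]
so that $m=s_2+2k+\rho$. The \emph{reversed ranking} is $c_k,\dots,c_1$. We construct a colouring $\tau$ that depends on $\sigma$ only through $\sigma|_P$. We then pass from $\sigma$ to $\tau$ by way of a colouring $\eta$, using Lemma~\ref{l-first} twice. Doing the same for $\sigma'$ proves the lemma.

\smallskip\noindent
\textbf{The colouring $\tau$.} Let $\tau=\sigma$ on $P$, and colour the other vertices in order. If $x(v)\leq s_2$, give $v$ the first available colour of the reversed ranking. Otherwise colour $v$ towards $g$, with level function $x-s_2$. Lemma~\ref{l-conform} applies, since the vertices of $P$ with $x\geq 1$ have their colours in $g$. We obtain a colouring such that
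\begin{itemize}
\item $\tau$ is greedy for the reversed ranking on $U=\{v\in V(H)\setminus P: x(v)\leq s_2\}$;
\item $\tau(v)=g(v)$ if $x(v)\geq s_2+2k$;
\item if $v\notin P$ and $\tau(v)=c_1$, then $g(v)=c_1$.
\end{itemize}

\noindent
\textbf{The colouring $\eta$.} Let $\eta(v)=\sigma(v)$ if $v\in P$ or $x(v)\leq1$. Colour the other vertices in order as follows.
\begin{itemize}
\item[(a)] If $1<x(v)<s_1$, colour $v$ towards $g$, with level function $s_1-x$.
\item[(b)] If $x(v)=s_1$, give $v$ an available colour outside $\{c_1,c_k\}$.
\item[(c)] If $x(v)>s_1$, colour $v$ towards $\tau$, with the reversed ranking and level function $x-s_1$.
\end{itemize}
We check that this defines a colouring.

In (a), each parent has $1\leq x\leq s_1$. It has its colour in $g$, or was coloured by (a), or has level zero. So $\eta$ conforms to $g$ at it.

In (c), each parent lies in $P$, where $\eta=\tau$, or was coloured by (c), or has level zero. So $\eta$ conforms to $\tau$ at it. Moreover, if $v$ is not pinned, then $x(v)<s_1+2k$, so $v\in U$ and $\tau$ is greedy at $v$ for the reversed ranking.

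Finally, since $s_1-2\geq 2k$, the vertices with $x=2$ have $\eta=g=\sigma$. So there is no conflict at the vertices with $x\leq 1$.

By construction, $\eta=\sigma$ where $x\leq\rho+1$, and $\eta=\tau$ where $x\geq s_1+2k$. The vertices in (b), and the unpinned vertices in (a) and (c), avoid both $c_1$ and $c_k$. Recall also that $g$ does not use $c_k$, and that $\sigma$ does not use it outside $P$. It follows that, for $v\notin P$,
\begin{align}
\eta(v)=c_1 \text{ and } x(v)\geq1 &\ \Longrightarrow\ g(v)=c_1,\label{e-one}\\
\eta(v)=c_k&\ \Longrightarrow\ \tau(v)=c_k.\label{e-two}
\end{align}

\noindent
\textbf{From $\sigma$ to $\eta$.} Let $\eta^\circ$ equal $g$ on $X$ and $\eta$ elsewhere. This is a colouring, because $\eta=g$ where $x=1$. It equals $g$ on $P$, and it differs from $g$ only where $\rho+1<x<s_2+2k$.

By~\eqref{e-one}, Lemma~\ref{l-first} applies in the restriction to $V(H)\setminus P$ under $g$. It gives a sequence from $g$ to $\eta^\circ$ that recolours only vertices outside $P$ with $2\leq x\leq m$. On these vertices and their neighbours, $\sigma$ agrees with $g$. So the sequence transfers to $\sigma$, and there it ends at $\eta$.

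\smallskip\noindent
\textbf{From $\eta$ to $\tau$.} The colourings $\eta$ and $\tau$ differ only on vertices of $U$ with $x<s_1+2k$. Consider the restriction to $U$ under $\tau$, with the reversed ranking. Its greedy colouring is $\tau|_U$, and by~\eqref{e-two} we may apply Lemma~\ref{l-first} to $\eta|_U$.

The resulting sequence recolours only vertices with $x<s_1+2k+\rho=s_2$. All children of such vertices lie in $U$, so the sequence is valid in $H$. Reversing it takes $\eta$ to $\tau$.
\qed
\end{proof}

It remains to introduce the colour $c_k$, which we do in the order of the vertices. A \emph{rule} on $X\subseteq V(H)$ specifies, for each $v\in X$ and each assignment of colours to its parents, a colour available at $v$. A colouring \emph{obeys} the rule at $v$ if $v$ has the specified colour. Put
\[
R_h=(h+1)(2k+m).
\]

\begin{lemma}\label{l-place}
Let $X\subseteq V(H)$ with $|X|\leq b^h$, and fix a rule on $X$. There is a sequence from $g$ to a colouring $\psi$ that obeys the rule on $X$ and does not use $c_k$ outside $X$. Each vertex $v$ is recoloured at most
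\[
4(h+1)\,b\,q^{k-3}\,\bigl|X\cap N^{R_h}[v]\bigr|
\]
times. In particular, only vertices of $N^{R_h}[X]$ are recoloured.
\end{lemma}

\begin{proof}
We use induction on $h$, and may assume that $X\neq\emptyset$.

Suppose that $h=0$ and $X=\{u\}$. Let $c$ be the colour that the rule specifies when the parents of $u$ have their colours in $g$. If $c=c_k$, we simply recolour $u$.

Otherwise, define $\psi$ as follows. The vertices before $u$ keep their colours, $u$ receives $c$, and the later vertices are coloured towards $g$ with level function $\dist(\cdot,u)$. Then $\psi$ does not use $c_k$ and equals $g$ outside $N^{2k}[u]$. Lemma~\ref{l-exchange}, with $P=\emptyset$, gives the required sequence.

Now suppose that $h\geq1$. Split $X$ into at most $b$ nonempty parts $X_1,X_2,\dots$, consecutive in the ordering and each of size at most $b^{h-1}$. Let $P_j$ be the set of vertices of $H$ that precede the first vertex of $X_j$. We use the level function
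\[
\ell(v)=\dist(v,X)-R_{h-1}-1.
\]
We construct colourings $g=\sigma_1,\sigma_2,\dots$ such that $\sigma_j$
\begin{itemize}
\item conforms to $g$ at every vertex;
\item obeys the rule on $X_1\cup\dots\cup X_{j-1}$;
\item does not use $c_k$ outside $X_1\cup\dots\cup X_{j-1}$.
\end{itemize}

Given $\sigma_j$, define $\gamma_j$ to equal $\sigma_j$ on $P_j$, and colour the remaining vertices in order. A vertex with $\ell\leq0$ receives its first available colour, and any other vertex is coloured towards $g$. Both $\sigma_j$ and $\gamma_j$ conform to $g$ everywhere, so both equal $g$ outside $N^{R_{h-1}+2k}[X]$. Neither uses $c_k$ outside $P_j$. By Lemma~\ref{l-exchange}, we can pass from $\sigma_j$ to $\gamma_j$ by recolouring only vertices of $N^{R_h}[X]\setminus P_j$, each at most $4q^{k-3}$ times.

Next let $U=\{v\in V(H)\setminus P_j:\ell(v)\leq0\}$, which contains $X_j$. The restriction to $U$ under $\gamma_j$ has greedy colouring $\gamma_j|_U$. The rule induces a rule on $X_j$ in this restriction, once the colours of the parents outside $U$ are fixed. Apply the inductive hypothesis to $X_j$.

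Every vertex that is recoloured has $\ell\leq-1$, so its children lie in $U$ and the sequence is valid in $H$. Call the resulting colouring $\sigma_{j+1}$. It still conforms to $g$, since no vertex of positive level has changed. It obeys the rule on $X_j$. It also obeys the rule on the earlier parts, as these and their parents lie in $P_j$. The condition on $c_k$ holds as well.

Let $\psi$ be the last colouring constructed. The applications of Lemma~\ref{l-exchange} recolour a vertex $v$ at most $4bq^{k-3}$ times in total, and not at all unless $X$ meets $N^{R_h}[v]$. As the parts are disjoint, the inductive sequences recolour $v$ at most $4hbq^{k-3}|X\cap N^{R_{h-1}}[v]|$ times in total. The bound follows.
\qed
\end{proof}

We can now complete the induction. The statement to be proved is as follows.

\medskip\noindent
\textbf{Theorem~\ref{t-local}.}
\textit{If $\varphi$ equals $g$ outside $X$, then there is a sequence from $g$ to $\varphi$ that recolours only vertices of $N^{r_k}[X]$, each fewer than $q^{k-2}$ times.}

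\begin{proof}
Let $x(v)=\dist(v,X)$ and $a=m+1$. We use the level function $a+2k-x$ and the set
\[
X^+=\{v\in V(H):x(v)<a+2k\}.
\]
Define a rule on $X^+$ as follows. If $x(v)\leq1$, choose $\varphi(v)$, provided that it is available. If $x(v)\geq2$, colour $v$ towards $g$, provided that the colours of its parents conform to $g$. In all other cases choose any available colour. As $|X^+|\leq n\leq b^t$, Lemma~\ref{l-place} with $h=t$ takes $g$ to a colouring $\psi$ that obeys this rule.

We claim that $\psi(v)=\varphi(v)$ if $x(v)\leq a$, and that if $v\notin X$, then $\psi$ conforms to $g$ at $v$ and $\psi(v)\neq c_k$. We use induction along the ordering.
\begin{itemize}
\item If $x(v)\leq 1$, then the parents of $v$ have $x\leq2\leq a$. So they have their colours in $\varphi$, and $\psi(v)=\varphi(v)$.
\item If $v\in X^+$ and $x(v)\geq2$, then the parents of $v$ lie outside $X$, so $v$ is coloured towards $g$. When $x(v)\leq a$ it is pinned, and $\psi(v)=g(v)=\varphi(v)$.
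\item If $v\notin X^+$, then its level is at most zero, and $\psi(v)\neq c_k$ by Lemma~\ref{l-place}.
\end{itemize}
This proves the claim.

Let $Y$ be the set on which $\psi$ and $\varphi$ differ. Its vertices satisfy $a<x\leq a+2k+R_t$. Let $\psi^\circ$ equal $g$ on $X$ and $\psi$ elsewhere. This is a colouring, it does not use $c_k$, and it equals $g$ outside $Y$. By Lemma~\ref{l-exchange} with $P=\emptyset$, there is a sequence from $\psi^\circ$ to $g$ that recolours only vertices of $N^m[Y]$. These vertices have $x\geq2$. So the sequence transfers to $\psi$, and there it ends at $\varphi$.

Since $8k+1\leq25\rho$, every recoloured vertex satisfies
\[
x\leq a+2k+R_t+m\leq(t+3)(2k+m)=(t+3)(3\rho+8k+1)\leq112t\rho=r_k.
\]
In particular $R_t\leq r_k$, so each vertex is recoloured at most
\[
4q^{k-3}\bigl((t+1)b\Lambda+1\bigr)<12tb\Lambda\, q^{k-3}=q^{k-2}
\]
times.
\qed
\end{proof}

\section{The Proofs of Theorems~\ref{t-main} and~\ref{t-quant}}\label{s-main}

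Let $G$, $S$, $t$, $r$ and $\Lambda$ be as in Theorem~\ref{t-quant}, and order $G$ so that each vertex has at most $d$ parents. Let $F=G-S$, and define $b$ and $q$ as in Theorem~\ref{t-local}. Since $r=r_{d+3}$, the results of Section~\ref{s-local} apply in $F$ to rankings of at most $d+3$ colours.

Let $Q$ be the set of vertices of $F$ that have a child in $S$. Call a vertex \emph{special} if it lies in $S$ or in the ball $N^r[Q]$ of $F$. There are at most $s=(d+1)|S|\Lambda$ special vertices. Put $A=\max\{4s+2,q\}$.

\begin{lemma}\label{l-global}
Let $2\leq j\leq d+3$, and let $(H,L)$ be an instance in $G$ with ranking $c_1,\dots,c_j$ and greedy colouring $g$. Every colouring $\varphi$ can be reached from $g$ by a sequence that recolours each vertex fewer than $(j-1)A^{j-2}$ times.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=2$, then $H$ has no vertices, so let $j\geq3$.

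First we show that two colourings that agree on an initial segment $P$, and do not use $c_j$ outside $P$, are joined by a sequence that recolours each vertex at most $2(j-2)A^{j-3}$ times. Restrict to $V(H)\setminus P$ and reverse the ranking. Neither colouring then uses the first colour. The proof of Lemma~\ref{l-first}, with the present inductive hypothesis, joins each of them to the greedy colouring of this restriction within half of the stated bound. We call the combined sequence an \emph{exchange}.

Split $V(H)$, in order, into at most $2s+1$ segments. Each segment is either a single special vertex or a maximal run of vertices that are not special. We treat the segments in turn. Before a segment is treated, the current colouring equals $\varphi$ on the set $P$ of earlier vertices and does not use $c_j$ outside $P$. This holds for $g$ at the start.

\smallskip\noindent
\textbf{Case 1}: The segment is a special vertex $v$.

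If $\varphi(v)=c_j$, recolour $v$ directly. This is allowed, as its parents have their colours in $\varphi$ and none of its children has colour $c_j$. Otherwise, use one exchange to reach the colouring that equals $\varphi$ on $P\cup\{v\}$ and is greedy at every later vertex.

\smallskip\noindent
\textbf{Case 2}: The segment is a run $I$.

Use one exchange to reach the colouring that equals $\varphi$ on $P$ and is greedy at every other vertex. Its restriction to $U=V(H)\setminus(P\cup S)$ is an instance in $F$, coloured greedily. Apply Lemma~\ref{l-place} to this instance, with $k=j$, $X=I$ and $h=t$, and with a rule that chooses $\varphi(v)$ whenever it is available.

Only vertices within distance $R_t\leq r$ of $I$ in $F$ are recoloured. As no vertex of $I$ is special, none of them lies in $Q$. So their children all lie in $U$, and the sequence is valid in $H$. The parents of the vertices of $I$ lie in $P\cup I$. Hence the new colouring equals $\varphi$ on $P\cup I$, and it does not use $c_j$ elsewhere.

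\smallskip
After the last segment we have reached $\varphi$. The exchanges and direct moves recolour each vertex at most
\[
(2s+1)\cdot2(j-2)A^{j-3}\leq(j-2)A^{j-2}
\]
times. Since the runs are disjoint, all the applications of Lemma~\ref{l-place} together recolour each vertex at most $4(t+1)b\Lambda q^{j-3}<A^{j-2}$ times.
\qed
\end{proof}

We are now ready to prove the two theorems, which we recall in turn.

\medskip\noindent
\textbf{Theorem~\ref{t-quant}.}
\textit{For $k\geq d+3$, any two $k$-colourings of $G$ are joined by a sequence that recolours each vertex at most $C_d((tn^{1/t}+|S|)\Lambda)^{d+1}$ times.}

\begin{proof}
Fix a colouring $\gamma$ of $G$ with colours in $\{1,\dots,d+1\}$, and let $\alpha$ be any $k$-colouring. As in~\cite{BH22}, let $H$ be the subgraph induced by the vertices with $\alpha(v)\leq d+3$. Giving each of these vertices the list $\{1,\dots,d+3\}$ yields an instance.

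Two applications of Lemma~\ref{l-global} take $\alpha|_H$ to $\gamma|_H$. This sequence is valid in $G$, because the vertices outside $H$ have larger colours. We then give those vertices their colours in $\gamma$, one at a time.

Doing this for both of the given colourings, we recolour each vertex at most $4(d+2)A^{d+1}$ times. Since $b\leq2n^{1/t}$, we have $A\leq24(d+1)(tn^{1/t}+|S|)\Lambda$, and the theorem follows.
\qed
\end{proof}

\noindent
\textbf{Theorem~\ref{t-main}.}
\textit{For every $d$ and $\epsilon>0$ there is a $c>0$ such that, if $|S|\leq n^c$ and $G-S$ has maximum degree at most $n^c$, then $R_k(G)$ has diameter $O_{d,\epsilon}(n^{1+\epsilon})$ for every $k\geq d+3$.}

\begin{proof}
Let $t=\lceil2(d+1)/\epsilon\rceil$, $r=(112t)^{d+1}$ and $c=1/(tr)$. Then $|S|\leq n^{1/t}$, and we may take $\Lambda=(n^c+1)^r\leq2^rn^{1/t}$. By Theorem~\ref{t-quant}, any two $k$-colourings are joined by a sequence that recolours each vertex $O_{d,\epsilon}(n^{2(d+1)/t})=O_{d,\epsilon}(n^\epsilon)$ times.
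\qed
\end{proof}

\end{document}
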